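\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\DR}{{\rm DR}}
\newcommand{\dv}{{\rm div}\,}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\Om}{\Omega}
\newcommand{\dd}{\partial}
\newcommand{\ddd}{{\rm d}}
\newcommand{\ges}{\geqslant}
\newcommand{\les}{\leqslant}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{ithm}{Theorem}
\newtheorem{icor}{Corollary}
\newtheorem{iprop}{Proposition}
\theoremstyle{definition}
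\newtheorem{rem}[prop]{Remark}
\newtheorem{irem}{Remark}

\begin{document}
\title{Tjurina spectrum and semi-weighted homogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of K.~Saito, a function $f$ with an isolated singularity is weighted homogeneous in suitable coordinates exactly when it acts as zero on its Jacobian ring. We prove a quantitative Hodge-theoretic form of this theorem: if multiplication by $f$ raises the $V$-filtration of the Jacobian ring by at least $3$, then $f$ is semi-weighted-homogeneous. The shift is then equal to the weighted degree up to which $f$ can be made homogeneous. The constant $3$ is independent of the number $n$ of variables, and no constant smaller than $3/2$ works. It follows that a singularity which is not semi-weighted-homogeneous has a spectral number smaller than $(n+3)/2$ missing from its Tjurina spectrum.
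\end{abstract}
\maketitle

\section*{Introduction}

Let $\OO=\C\{x_1,\dots,x_n\}$, with maximal ideal $\mm$, and let $f\in\mm^2$ have an isolated singularity. Write $f_i$ for its partial derivatives, $J=(f_1,\dots,f_n)$, and $A=\OO/J$. K.~Saito \cite{SaK} proved that $f$ is weighted homogeneous in some coordinates if and only if its class $[f]\in A$ vanishes, that is, if and only if the Milnor number $\mu$ equals the Tjurina number $\tau$.

Hodge theory gives a way to measure the size of $[f]$ when it is not zero. The ring $A$ carries the decreasing $V$-filtration, whose jumps are the spectral numbers $\al_1\les\dots\les\al_\mu=n-\al_1$, see \cite{SS}, \cite{Va}. Jung, Kim, M.~Saito and Yoon \cite{JKSY2} studied the jumps of $V$ on the ideal $[f]A$. These are the \emph{missing spectral numbers}, and the remaining ones form the Tjurina spectrum. The smallest missing spectral number $\al_1^C$ is the $V$-order of $[f]$. They also introduced the minimal \emph{shifted degree}
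\[
\si_f=\sup\{\ga\mid [f]\,V^\be A\subset V^{\be+\ga}A\ \text{ for all }\be\}\ges1 .
\]
We put $\al_1^C=\si_f=\infty$ if $\mu=\tau$. Their aim was a Hodge-theoretic refinement of $\mu-\tau$, seen as a distance from weighted homogeneity. In this paper we show that $\si_f$ does measure this distance.

Given coordinates $x_i$ and weights $w_i\in\Q_{>0}$, let $\fa_\ga\subset\OO$ be the ideal generated by the monomials of weight at least $\ga$, and define $\fa_{>\ga}$ similarly. We call $f$ \emph{semi-weighted-homogeneous} if there are coordinates and weights such that
\begin{equation}\label{swh}
f\in P+\fa_{\ga}\quad\text{for some }\ga>1,
\end{equation}
where $P$ is homogeneous of weight $1$ and has an isolated singularity. It is known that \eqref{swh} implies $\si_f\ges\ga$, see \cite[Proposition 1]{JKSY2}. Our main result is a converse, with no assumption on the singularity.

\begin{ithm}\label{T1}
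If $\si_f\ges3$, then $f$ is semi-weighted-homogeneous.
\end{ithm}

Let $\rho_f$ be the supremum of the numbers $\ga$ in \eqref{swh}, taken over all coordinates and weights. Put $\rho_f=1$ if $f$ is not semi-weighted-homogeneous. Thus $\rho_f$ is the order to which $f$ can be made weighted homogeneous.

\begin{icor}\label{C1}
For any rational $\ga\ges3$, we have $\si_f\ges\ga$ if and only if $f$ can be written as in \eqref{swh} with this $\ga$. Moreover every $f$ satisfies
\[
\text{either}\quad\si_f=\rho_f\quad\text{or}\quad 1=\rho_f<\si_f<3.
\]
\end{icor}

By finite determinacy, K.~Saito's theorem is the limit $\ga\to\infty$ of Corollary~\ref{C1}. Combining Theorem~\ref{T1} with the graded symmetry of \cite{JKSY2}, we get a criterion which involves only the two spectra.

\begin{icor}\label{C2}
If the Tjurina spectrum and the Steenbrink spectrum of $f$ agree below $(n+3)/2$, that is, if $\al_1^C\ges(n+3)/2$, then $f$ is semi-weighted-homogeneous.
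\end{icor}

The difficulty in Theorem~\ref{T1} is that $V$, even after shifting it by $\al_1$, is in general not a ring filtration. An element of high $V$-order is therefore not visibly a small perturbation of $f$. The proof uses two results which hold under weaker hypotheses. The first produces the weights.

\begin{ithm}\label{T2}
Assume $\al_1^C\ges\al_1+3$. Then there are coordinates $x_i$ and rational weights $w_i\in(0,1)$ such that
\begin{equation}\label{adapt}
f\in\fa_1,\qquad w_1+\dots+w_n=\al_1,\qquad [x_i]\in V^{\al_1+w_i}A .
\end{equation}
\end{ithm}

So the minimal exponent is computed by a single weight system in suitable coordinates. The second result bounds the $V$-filtration by any weight filtration.

\begin{ithm}\label{T3}
Assume $f\in\fa_1$ for some coordinates and positive rational weights, and put $|w|=\sum_iw_i$. Then $V^\be A$ is contained in the image of $\fa_{\be-|w|}$ for every $\be$.
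\end{ithm}

No non-degeneracy is assumed here, and the part $P$ of weight $1$ of $f$ may have a large singular locus. Given \eqref{adapt}, we show that $\si_f\ges3$ forces the inclusions of Theorem~\ref{T3} to be equalities. A computation of the socle of $A$ then shows that $P$ has an isolated singularity.

A finite $\si_f$ is at most $n-2\al_1$. So Theorem~\ref{T1} goes beyond K.~Saito's theorem only for $n\ges4$. The following variant covers surfaces.

\begin{ithm}\label{T4}
Assume $\al_1\les\frac12$ or $n=3$. If $\si_f>2$, then $f$ is semi-weighted-homogeneous.
\end{ithm}

Some gap above $1$ is necessary in Theorem~\ref{T1}.

\begin{iprop}\label{P1}
For all $n\ges4$ and $N\ges4$ there is an isolated singularity in $n$ variables which is not semi-weighted-homogeneous and satisfies
\[
\si_f\ges\tfrac32-\tfrac3{2N},\qquad\al_1^C\ges\tfrac{n+1}2-\tfrac1{2N}.
\]
\end{iprop}

Hence the best constant in Theorem~\ref{T1} lies between $\frac32$ and $3$, and the bound in Corollary~\ref{C2} is within $1$ of the best one. We do not determine the optimal values.

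\begin{irem}[{\it Relation to earlier work}]
The inequality $\si_f\ges1$, and the equivalence of $\si_f>1$ with semisimplicity of the monodromy, go back to Varchenko and Scherk--Steenbrink, see \cite{SS}, \cite{Va}, \cite{JKSY2}. Recent variants of K.~Saito's criterion, such as \cite{HNS} and \cite{LZ}, concern exact weighted homogeneity. In the proof of Theorem~\ref{T2} we use K.~Saito's idea of reading the weights from the semisimple part of a vector field. Theorem~\ref{T3} is known in the semi-weighted-homogeneous and convenient Newton non-degenerate cases, where $V$ has been computed, see \cite[Remarks 3.4--3.5]{JKSY2}. Its consequence $\al_1\les|w|$ is known in general, see \cite{CDM}. Our proof of it rests on the description of $V$ on a log resolution in \cite{Sa2}, \cite{CM}.
\end{irem}

\tableofcontents
\numberwithin{equation}{section}

\section{Microlocal $V$-filtration}\label{S1}

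Put $\al=\al_1$ and $z=\dd_t^{-1}$. The algebraic microlocalization of the graph module of $f$ is $\B=\OO[z,z^{-1}]$. We write $\dd_i$ and $\dd_z$ for the ordinary partial derivatives on this ring. The $\D$-module structure is given by
\begin{equation}\label{act}
t\,m=fm+z^2\dd_zm,\qquad\dd_{x_i}m=z^{-1}\nabla_im,\quad\text{where }\ \nabla_i=z\dd_i-f_i .
\end{equation}
The operators $z,\nabla_1,\dots,\nabla_n$ commute. We have $[t,z]=z^2$ and $[t,\nabla_i]=z\nabla_i$.

We use the following standard properties of the microlocal $V$-filtration of $\B$, see \cite{Sa3}, \cite{Sa4}, and \cite[Proposition 1.4]{JKSY1}.

\begin{enumerate}
\item[(V1)] It is an exhaustive decreasing filtration, discretely indexed by $\Q$, and each $V^\be\B$ is stable under $\OO$ and the $\dd_{x_i}$. We have $tV^\be\subset V^{\be+1}=zV^\be$, and $\dd_tt-\be$ is nilpotent on $\Gr_V^\be\B$.
\item[(V2)] We have $\OO[z]\subset V^\al\B$. The filtration induced on $A=\OO[z]/(z,\nabla_1,\dots,\nabla_n)\OO[z]$ is the $V$-filtration of the introduction.
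\item[(V3)] Put $F_p\B=z^{-p}\OO[z]$, and let $K^\be\subset\Gr_V^\be\B$ be the subspace killed by $\mm$. Then
\[
F_p\Gr_V^\be\B=\textstyle\bigoplus_{\nu\in\N^n}\dd_x^\nu\,F_{p-|\nu|}K^\be .
\]
\item[(V4)] If $\si_f>1$, then $\dd_tt=\be$ on $\Gr_V^\be\B$.
\end{enumerate}

Property (V3) says that the vanishing cycle Hodge module, being supported at the origin, is the direct image of a filtered vector space \cite{Sa1}. Property (V4) is the semisimplicity of the monodromy mentioned in the introduction.

It is convenient to shift the indices by $\al$. Put
\[
M=\OO[z],\qquad M^\ga=M\cap V^{\al+\ga}\B,\qquad H=M/\textstyle\sum_i\nabla_iM .
\]
The $M^\ga$ are ideals of $M$, and $M^0=M$. Let $H^\ga$, $\OO^\ga$, $A^\ga$ be their images in $H$, $\OO=M/zM$, and $A=H/zH$. In particular $A^\ga=V^{\al+\ga}A$. The ideals $\OO^\ga$ do not depend on the coordinates. The operator $t$ acts on $H$ and induces $[f]$ on $A$. The symbol $\Gr$ without subscript refers to these shifted filtrations.

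\begin{prop}\label{free}
The module $\Gr\,M$ is free over $\C[z,\nabla_1,\dots,\nabla_n]$, and $\mm\,\Gr\,M\subset z\,\Gr\,M$.
\end{prop}

\begin{proof}
By (V3) and \eqref{act}, $\Gr\,M=\C[\nabla_1,\dots,\nabla_n]\otimes K$ with $K=\bigoplus_\be F_0K^\be$. The graded $\C[z]$-module $K$ is torsion-free and bounded below, hence free. The last assertion follows from $\mm K=0$ and $[\nabla_i,x_j]=\delta_{ij}z$.
\end{proof}

\begin{cor}\label{strict}
{\rm(i)} For each subset $S\subset\{z,\nabla_1,\dots,\nabla_n\}$ we have
\[
M^\ga\cap\textstyle\sum_{s\in S}sM=\sum_{s\in S}sM^{\ga-1}.
\]
{\rm(ii)} If $u\in H$ and $zu\in H^{\ga+1}$, then $u\in H^\ga$.

\noindent{\rm(iii)} We have $J\OO^\ga\subset\OO^{\ga+1}$. As operators of degree $1$, the $f_i$ form a regular sequence on $\Gr\,\OO$.

\noindent{\rm(iv)} We have $\mm M^\ga\subset M^{>\ga}+zM^{\ga-1}$, $\ \mm\OO^\ga\subset\OO^{>\ga}$, and $\OO^{>0}=\mm$.
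\end{cor}

\begin{proof}
Suppose $\sum_ssm_s\in M^\ga$ with all $m_s\in M^c$ and $c<\ga-1$. The classes of the $m_s$ in $\Gr^cM$ satisfy a relation, which is a Koszul relation by Proposition~\ref{free}. Subtracting a lift of it increases $c$ and does not change the sum. After finitely many steps we get (i). Hence $\Gr\,H=\Gr\,M/\sum_i\nabla_i\Gr\,M$ and $\Gr\,\OO=\Gr\,M/z\,\Gr\,M$, and the other assertions follow from Proposition~\ref{free}. For the last one, note that $\OO^{>0}\ne\OO$ since $\al$ is a spectral number.
\end{proof}

\begin{rem}[{\it Removing squares}]\label{sq}
By the splitting lemma, $f=f'(x_1,\dots,x_r)+\sum_{i>r}x_i^2$ with $f'$ of multiplicity at least $3$. The Jacobian rings of $f$ and $f'$ are identified, $[f]$ corresponds to $[f']$, and the $V$-filtrations differ by the shift $(n-r)/2$, see \cite{SS}. We give the last $n-r$ variables the weight $\frac12$. It is then enough to prove Theorems~\ref{T1} and \ref{T2} for $f\in\mm^3$.
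\end{rem}

\section{Some related propositions}\label{S2}

Differentiation lowers the filtration by an amount which does not depend on $n$.

\begin{prop}\label{der}
We have $\dd_zM^\ga\subset M^{\ga-2}$ and $\dd_i\OO^\ga\subset\OO^{\ga-1}$. If $f\in\mm^3$, then $\OO^1\subset\mm^2$.
\end{prop}

\begin{proof}
The operators $z^2\dd_z=t-f$ and $z\dd_i=\nabla_i+f_i$ preserve $M^\ga$. This gives the first two inclusions. Assume $f\in\mm^3$. Applying Corollary~\ref{strict}(iv) twice, we get $f_iM^1\subset\mm^2M^1\subset M^{>1}$. Hence $z\dd_iM^1\subset M^{>1}$, and $\dd_i\OO^1\subset\OO^{>0}=\mm$. Since also $\OO^1\subset\mm$, the last inclusion follows.
\end{proof}

The next proposition is the place where the hypothesis on $\si_f$ is used in full. It says that the grading of $\Gr\,A$, restricted to the multiples of one element, is given in a certain range by a differential operator of order one.

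\begin{prop}\label{euler}
Assume $\si_f\ges1+\ka$ with $\ka\in\Q_{>0}$, and let $g\in A^\be$. There are $a_0,\dots,a_n\in A$ such that the operator
\[
\Lambda:\OO\to A,\qquad\Lambda(\varphi)=a_0\varphi-\textstyle\sum_ia_i\dd_i\varphi,
\]
has the following property. If $\varphi g\in A^c$ with $\be\les c<\be+\ka$, then
\begin{equation}\label{lam}
\Lambda(\varphi)\equiv(\al+c)\,\varphi g\mod A^{>c}.
\end{equation}
\end{prop}

\begin{proof}
Lift $g$ to $\hat g\in M^\be$, and lift $[f]g$ to $e\in M^{\be+\ka+1}$. The element $t\hat g-e\in M^{\be+1}$ vanishes in $A$. By Corollary~\ref{strict}(i),
\[
t\hat g=zm_0+\textstyle\sum_i\nabla_im_i+e\qquad\text{with }m_0,\dots,m_n\in M^\be .
\]
Let $a_i$ be the class of $m_i$, and put $\hat\Lambda(\varphi)=m_0\varphi-\sum_im_i\dd_i\varphi$. Multiply the last equation by $\varphi$, and use $\varphi\nabla_im_i=\nabla_i(\varphi m_i)-zm_i\dd_i\varphi$. In $H$ we obtain
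\begin{equation}\label{e1}
t(\varphi\hat g)\equiv z\hat\Lambda(\varphi)\mod H^{\be+\ka+1}.
\end{equation}

Lift $\varphi g$ to $u\in H^c$. By Corollary~\ref{strict}(ii), $\varphi\hat g=u+zu'$ in $H$, with $u'\in H^{\be-1}$. By (V4) we have $tu\equiv(\al+c)zu$ modulo $H^{>c+1}$. The class of $tu'$ in $A$ lies in $[f]A^{\be-1}\subset A^{\be+\ka}$. Therefore
\[
t(zu')=z\,tu'+z^2u'\in H^{\be+\ka+1}+z^2H .
\]
Since $c<\be+\ka$, comparison with \eqref{e1} gives
\[
z\bigl(\hat\Lambda(\varphi)-(\al+c)u\bigr)\in H^{>c+1}+z^2H .
\]
Dividing by $z$ with Corollary~\ref{strict}(ii) and passing to $A$, we get \eqref{lam}.
\end{proof}

Finally we record the semi-weighted-homogeneous case, which follows from the usual normal form argument.

\begin{prop}\label{normal}
Assume $f$ is semi-weighted-homogeneous, and let $\ga>1$. Then $\si_f\ges\ga$ if and only if \eqref{swh} holds with this $\ga$ in suitable coordinates. In particular $\si_f=\rho_f$.
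\end{prop}

\begin{proof}
In this case $\al=|w|$, the ideal $A^c$ is the image of $\fa_c$, and $\Gr\,A=\C[x]/(\dd P)$, see \cite[Remark 3.5]{JKSY2}. Let $E=\sum_iw_ix_i\dd_i$. Since $[f]=[f-Ef]$, the condition $f\in P+\fa_\ga$ implies $\si_f\ges\ga$.

Conversely, assume $\si_f\ges\ga$ and $f\in P+Q+\fa_{>c}$, with $Q$ homogeneous of weight $c\in(1,\ga)$. Then $(1-c)Q$ vanishes in $\Gr^cA$. So $Q=\eta P$ for a homogeneous vector field $\eta$ of weight $c-1>0$. The substitution $x_i\mapsto x_i-\eta(x_i)$ carries $f$ into $P+\fa_{>c}$. Finitely many such steps prove the assertion.
\end{proof}

\section{Proof of Theorem~\ref{T2}}\label{S3}

We first construct the weights under a weaker hypothesis, which will also serve for Theorem~\ref{T4}. Assume $f\in\mm^3$ and $[f]\in A^{1+\ka}$ for some rational $\ka>1$. Write
\begin{equation}\label{xi}
f=\xi f+h,\qquad\xi=\textstyle\sum_i\xi_i\dd_i,\quad h\in\OO^{1+\ka},
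\end{equation}
and put $I=J+\OO^\ka$, so that $\OO/I=A/A^\ka$.

\begin{prop}\label{weights}
{\rm(i)} The vector field $\xi$ preserves $I$ and the ideals $\OO^\ga$ for $\ga\les\ka$. For $\ga<\ka$, its only eigenvalue on $\Gr^\ga A$ is $\ga$.

\noindent{\rm(ii)} The eigenvalues $w_1,\dots,w_n$ of $\xi$ on $\mm/\mm^2$ are rational numbers in $(0,1)$, and their sum is $\al$.
\end{prop}

\begin{proof}
Lift $h$ to $e=h+zr\in M^{1+\ka}$, and let $r_0\in\OO$ be the class of $r$ modulo $z$. It is also the class of $\dd_ze$. So Proposition~\ref{der} gives
\begin{equation}\label{r0}
r_0\in\OO^{\ka-1}\subset\mm .
\end{equation}

The operator $\Theta=\dd_tt+\sum_i\dd_{x_i}\xi_i$ preserves the filtration $V$ of $\B$. By \eqref{act} and \eqref{xi}, for $m\in M$ we have
\[
\Theta m=Lm+z^{-1}em,\qquad\text{where }\ L=\xi+z\dd_z+\dv\xi-r .
\]
Here $L$ preserves $M$, and $z^{-1}em\in V^{\al+\ka}\B$ because $M^{1+\ka}$ is an ideal. Hence $L$ preserves $M^\ga$ for $\ga\les\ka$. Reducing modulo $z$, we see that $\xi$ preserves $\OO^\ga$ for $\ga\les\ka$. In particular it preserves $\mm$. Differentiating \eqref{xi} gives
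\begin{equation}\label{xif}
\xi f_i=f_i-\textstyle\sum_j(\dd_i\xi_j)f_j-\dd_ih,\qquad\text{with }\ \dd_ih\in\OO^\ka .
\end{equation}
So $\xi$ preserves $I$.

For $\ga<\ka$, the operators $L$ and $\Theta$ agree on $\Gr^\ga M=F_0\Gr_V^{\al+\ga}\B$. On the quotient of $\Gr_V^{\al+\ga}\B$ by the images of the $\dd_{x_i}$, the operator $\Theta$ acts as $\dd_tt$. By (V3), $\Gr^\ga H$ injects into this quotient. Thus a power of $L-\al-\ga$ maps $\Gr^\ga M$ into $\sum_i\nabla_i\Gr^{\ga-1}M$. Since $\mm$ kills $\Gr\,A$, it follows from \eqref{r0} that
\[
\xi+(\dv\xi)(0)-\al-\ga
\]
is nilpotent on $\Gr^\ga A$. Applying this to $1\in\Gr^0A$, we get $(\dv\xi)(0)=\al$. This proves (i), and shows that the trace of $\xi$ on $\mm/\mm^2$ is $\al$.

Finally $J\subset\OO^1\subset\mm^2$ by Proposition~\ref{der}. So $\mm/\mm^2$ is a quotient of $A^{>0}/A^1$, and (ii) follows from (i).
\end{proof}

Choose an integer $k$ with $\mm^k\subset\OO^\ka$ and $k\min_iw_i\ges1$. Choose coordinates $x_i$ whose classes in $\OO/\mm^k$ are generalized eigenvectors of $\xi$, with eigenvalues $w_i$. The semisimple part of a derivation is a derivation, so the semisimple part of $\xi$ on $\OO/\mm^k$ is $E=\sum_iw_ix_i\dd_i$. It follows that $\fa_1$ is $\xi$-stable. It also follows that every $\xi$-stable ideal containing $\mm^k$ is \emph{homogeneous}, meaning that it contains the weighted homogeneous components of its elements. By Proposition~\ref{weights}(i), and since $I\subset\OO^1$,
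\begin{equation}\label{xi-order}
x_i\in\OO^{w_i}.
\end{equation}

We now prove Theorem~\ref{T2}. By Remark~\ref{sq} we may assume $f\in\mm^3$, and we take $\ka=2$. It remains to achieve $f\in\fa_1$. Let $P$ be the component of weight $1$ of $f$, and put $P_i=\dd_iP$ and $J_P=(P_1,\dots,P_n)$.

\medskip\noindent{\it Step 1. We have}
\begin{equation}\label{fP}
f_i\equiv P_i\mod\mm J+\OO^2,\qquad I=J_P+\OO^2 .
\end{equation}
The $f_i$ span $I/(\mm J+\OO^2)$. By \eqref{xif}, written in the new coordinates, $\xi$ acts on them through the matrix $1-(\dd_i\xi_j(0))$. The semisimple part of this matrix is ${\rm diag}(1-w_i)$. Hence $Ef_i\equiv(1-w_i)f_i$ modulo the homogeneous ideal $\mm J+\OO^2=\mm I+\OO^2$. The component of weight $1-w_i$ of $f_i$ is $P_i$, so the congruence follows. The equality follows from it by Nakayama's lemma.

\medskip\noindent{\it Step 2. Let $u$ be homogeneous of weight $\ga<1$. If $u\in\OO^1$, then $u\in J_P$. If $u\in\OO^2$, then $u\in\mm J_P$.}

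\smallskip
We argue by induction on $\ga$. For $\ga=0$ we have $u=0$. Let $\ga>0$, and assume first $u\in\OO^2$. The derivatives $\dd_iu$ have smaller weight and lie in $\OO^1$ by Proposition~\ref{der}. So they lie in $J_P$, and
\[
\ga u=\textstyle\sum_iw_ix_i\dd_iu\in\mm J_P .
\]
Assume next $u\in\OO^1$. The eigenvalues of $E$ on $\OO^1/I$ are at least $1$, so $u\in I=J_P+\OO^2$. Taking components of weight $\ga$ and using the first case, we get $u\in J_P$.

In particular $\OO^2\subset\mm J_P+\fa_1$. Together with \eqref{fP} and Nakayama's lemma, this gives
\begin{equation}\label{three}
J+\fa_1=I+\fa_1=J_P+\fa_1 .
\end{equation}

\noindent{\it Step 3. We have $\OO^2\subset J_P^2+\fa_1$.}

\smallskip
Let $u\in\OO^2$ be homogeneous of weight less than $1$. By Step 2, $u=\sum_ic_iP_i$ with $c_i$ homogeneous of weight less than $1$. By Step 2 again, it is enough to show that all $c_i$ lie in $\OO^1$. Otherwise let $\be<1$ be maximal such that all $c_i$ lie in $\OO^\be$. By \eqref{fP} and Corollary~\ref{strict}(iii)--(iv),
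\[
\textstyle\sum_ic_if_i=u+\sum_ic_i(f_i-P_i)\in\OO^{>\be+1}.
\]
So the classes of the $c_i$ in $\Gr^\be\OO$ give a nonzero relation among the $f_i$. It must be a Koszul relation. This is impossible, since $\Gr^{\be-1}\OO=0$.

\medskip\noindent{\it Step 4. End of the proof.}

\smallskip
By \eqref{three} we have $J^2+\fa_1=I^2+\fa_1=J_P^2+\fa_1$. This ideal is $\xi$-stable, and it contains $h=(1-\xi)f$ by Step 3. All eigenvalues of $\xi$ on $\OO/\fa_1$ are smaller than $1$. Hence $f\in J^2+\fa_1$, say
\[
f-\textstyle\sum_{i,j}c_{ij}f_if_j\in\fa_1 .
\]
We remove the sum by Tougeron's argument \cite{To}. For a matrix $B=(B_{ij})$, Taylor's formula gives
\[
f\bigl(x+B\,{\rm grad}f\bigr)=f+\textstyle\sum_{i,j}\bigl(B_{ij}+R_{ij}(x,B)\bigr)f_if_j ,
\]
where $R_{ij}$ is holomorphic near $\{x=0\}$. We have $R_{ij}(0,B)=0$ since $f\in\mm^3$. By the implicit function theorem, the equations $B_{ij}+R_{ij}(x,B)=-c_{ij}$ have a holomorphic solution $B(x)$. As $J\subset\mm^2$, the map $x\mapsto x+B(x)\,{\rm grad}f$ is an automorphism. It induces the identity on $A$ and carries $f$ into $\fa_1$. So there are coordinates, with the same classes in $A$ as the $x_i$, for which $f\in\fa_1$. By \eqref{xi-order} and Proposition~\ref{weights}(ii) they satisfy \eqref{adapt}. \qed

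\section{Proof of Theorem~\ref{T3}}\label{S4}

The case $n=1$ is immediate, so let $n\ges2$. By finite determinacy, and a coordinate change tangent to the identity to high order, we may assume that $f$ is a polynomial. Let $X\subset\C^n$ be an affine neighborhood of $0$ containing no other critical point. We identify $A$ with $\Om_f=\Om_X^n/\ddd f\wedge\Om_X^{n-1}$ using $\ddd x=\ddd x_1\wedge\dots\wedge\ddd x_n$, and we give $\ddd x_i$ the weight $w_i$. The assertion is trivial unless $0<\be\les n$. Write $\be=a+k$ with $a\in(0,1]$ and $k\in\{0,\dots,n-1\}$.

Take a positive integer $d$ with all $d/w_i$ integral. Let $\pi:Z\to X$ be a projective log resolution of $f$ and of the ideal $(x_1^{d/w_1},\dots,x_n^{d/w_n})$, which is an isomorphism outside $0$. Let $D$ be the divisor of $f\circ\pi$. Consider the two complexes with differential $\ddd f\wedge$ and terms
\[
\begin{aligned}
C^p&=\Om_Z^p(\log D_{\rm red})\bigl(-\lceil(\be-n+p)D\rceil\bigr)&&(n-k\les p\les n),\\
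\check C^q&=\Om_Z^q(\log D_{\rm red})\bigl(\lceil(\be-q)D\rceil-D_{\rm red}\bigr)&&(0\les q\les k).
\end{aligned}
\]
They are dual to each other with values in $\Om_Z^n$. Moreover $C^\bullet$ is a subcomplex of $(\Om_Z^{\ges n-k},\ddd f\wedge)$. We need the following form of known results.

\begin{prop}\label{log}
The subspace $V^\be\Om_f$ is the image of the map $R^n\pi_*C^\bullet\to\Om_f$ induced by the trace of differential forms.
\end{prop}

\begin{proof}
For $Y=X,Z$, let $B_Y=\OO_Y[\dd_t]$ be the graph module. It has the Kashiwara--Malgrange filtration $V$ and the filtration $F$ by the order in $\dd_t$. We index the de Rham complex along $Y$ so that
\[
\Gr_k^F\DR(B_Y)=(\Om_Y^{\ges n-k},\ddd f\wedge).
\]
The ideal $\Gr^F_kV^aB_X$ is the piece of index $\be$ of the microlocal $V$-filtration of $\OO_X$, see \cite{Sa4}. So the top cohomology of the subcomplex $\Gr_k^F\DR(V^aB_X)$ has image $V^\be\Om_f$ in $\Om_f$.

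The direct image of $B_Z$ is the sum of $B_X$ and of objects supported on $t=0$. On the latter $V^a$ vanishes, since $a>0$. By the bistrictness of the direct image \cite[3.3.17 and 5.3.1]{Sa1}, the trace therefore induces an isomorphism
\[
R\pi_*\Gr_k^F\DR(V^aB_Z)\longrightarrow\Gr_k^F\DR(V^aB_X).
\]

It remains to see that $C^\bullet\subset\Gr_k^F\DR(V^aB_Z)$ is a quasi-isomorphism. This is clear away from $D$. Near $D$ we use the normal crossing computation of \cite[\S3]{Sa2}, see also \cite[\S4]{CM}. It says that
\[
F_pV^aB_Z=F_p\D_Z\cdot\OO_Z(D_{\rm red}-\lceil aD\rceil).
\]
Moreover $\Gr^FV^aB_Z$ has a Koszul resolution over $\Gr^F\D_Z$, given locally by the symbols of a basis of the logarithmic vector fields killing $f$. This resolution is linear, so $\Gr_k^F\DR(V^aB_Z)$ has cohomology only in degree $n-k$. That cohomology is the kernel of $\ddd f\wedge$ on $\Om_Z^{n-k}(D_{\rm red}-\lceil aD\rceil)$.

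The complex $C^\bullet$ also has cohomology only in degree $n-k$, since $\ddd f/f$ is a nowhere vanishing logarithmic form. A regular form killed by $\ddd f/f$ restricts to zero on every component of $D$, so it lies in $\Om_Z^\bullet(\log D_{\rm red})(-D_{\rm red})$. Hence the two kernels coincide.
\end{proof}

Let $\ell$ be a linear form on $\Om_f$ which kills all forms of weight at least $\be$. We have to show that $\ell$ kills $V^\be\Om_f$. By local duality, $\ell$ is an element of $H^n_{\{0\}}(\OO_X)$ killed by $\ddd f$, and $x^{-\nu-(1,\dots,1)}$ is dual to $x^\nu\ddd x$. So $\ell$ is represented by a Laurent polynomial $\eta^0$ all of whose monomials have weight $>-\be$. The trace is dual to the pull-back of forms. By Proposition~\ref{log} it is therefore enough to prove that $\ell$ is in the kernel of
\begin{equation}\label{pull}
\pi^*:H^n_{\{0\}}\bigl(X,(\Om_X^{\les k},\ddd f\wedge)\bigr)\longrightarrow H^n_{\pi^{-1}(0)}(Z,\check C^\bullet).
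\end{equation}

Cover $\C^n\setminus\{0\}$ by the sets $U_i=\{x_i\ne0\}$, and regard $\eta^0$ as a \v Cech $(n-1)$-cochain. The algebraic \v Cech complex of $\Om^q$ is graded by the weight, and it is exact in degrees $1,\dots,n-2$. The cochain $\eta^0\ddd f$ is a coboundary since $\ddd f$ kills $\ell$. All terms of $\ddd f$ have weight at least $1$. So we can solve successively
\[
\delta\eta^{q+1}=\pm\,\ddd f\wedge\eta^q\qquad(0\les q<k),
\]
where $\eta^q$ is an $(n-1-q)$-cochain of $q$-forms whose terms have weight $>-(\be-q)$. With suitable signs, $\eta=(\eta^q)$ is a cocycle of total degree $n-1$ on $X\setminus\{0\}$. Its boundary in local cohomology is $\pm\ell$.

Let $Z_i\subset Z$ be the open set where $x_i^{d/w_i}$ generates the pull-back of $(x_1^{d/w_1},\dots,x_n^{d/w_n})$. The $Z_i$ cover $Z$, and $Z_i\setminus\pi^{-1}(0)=U_i\cap X$. We claim that $\eta$ extends to a \v Cech cocycle of $\check C^\bullet$ for this covering.

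Let $S$ be a nonempty set of indices. The component of $\eta^q$ on $\bigcap_{i\in S}U_i$ is a linear combination of forms
\[
x^m\,\ddd\log x_{j_1}\wedge\dots\wedge\ddd\log x_{j_q},\qquad m\cdot w>-(\be-q),\quad m_j\ges0\ \text{ for }j\notin S .
\]
It is regular outside $\pi^{-1}(0)$. Let $v$ be the order along an exceptional divisor meeting $\bigcap_{i\in S}Z_i$, and put $r=\min_jv(x_j)/w_j$. The minimum is attained at every $j\in S$. Also $0<r\les v(f)$, since $f\in\fa_1$. As $\be-q>0$, we get
\[
v(x^m)\ges r\,(m\cdot w)>-(\be-q)\,v(f),
\]
that is, $v(x^m)\ges1-\lceil(\be-q)v(f)\rceil$. So the form is a section of $\check C^q$ at the generic point of the divisor. Since $\check C^q$ is locally free, the claim follows.

Thus the class of $\eta$ comes from $H^{n-1}(Z,\check C^\bullet)$, and its boundary on $Z$ vanishes. This boundary is the image of $\pm\ell$ under \eqref{pull}. \qed

\section{Proof of Theorem~\ref{T1} and Corollaries~\ref{C1}--\ref{C2}}\label{S5}

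\begin{prop}\label{key}
Let $f\in\mm^3$ satisfy \eqref{adapt}, and assume $\si_f\ges1+2\max_iw_i$. Then the component $P$ of weight $1$ of $f$ has an isolated singularity.
\end{prop}

\begin{proof}
Let $W^\ga\subset A$ be the image of $\fa_\ga$. Since $|w|=\al$, Theorem~\ref{T3} says that
\begin{equation}\label{VW}
A^\ga\subset W^\ga\quad\text{for all }\ga .
\end{equation}

\noindent{\it Step 1. Equality holds in \eqref{VW}.}

\smallskip
The \emph{order} of a nonzero $u\in A$ is the largest $c$ with $u\in A^c$. Suppose some monomial has order smaller than its weight. Let $b$ be the smallest order of such a monomial. Among those of order $b$, choose $u$ of maximal weight $\ga$. Then $\ga>b$, and
\begin{equation}\label{min}
W^c\subset A^{\min(c,b)}\ \text{ for all }c,\qquad W^{>\ga}\subset A^{>b}.
\end{equation}

By \eqref{adapt}, $u$ has degree at least $2$. Write $u=x_ix_jg$, possibly with $i=j$, where $g$ is a monomial of weight $\ga'=\ga-w_i-w_j$. Put $\be=\min(\ga',b)$ and $\ka=w_i+w_j$. Then $g\in A^\be$, $\ \si_f\ges1+\ka$, and $b<\be+\ka$. Let $\Lambda$ be the operator attached to $g$ by Proposition~\ref{euler}.

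For $\varphi\in\{1,x_i,x_j\}$, let $c_\varphi$ be the weight of $\varphi g$. We claim that
\begin{equation}\label{low}
\Lambda(\varphi)-(\al+c_\varphi)\,\varphi g\in W^{>c_\varphi}+A^b .
\end{equation}
If $c_\varphi\les b$, then $\varphi g\in A^{c_\varphi}$ by \eqref{min}. So \eqref{low} follows from \eqref{lam} with $c=c_\varphi$, together with \eqref{VW}. If $c_\varphi>b$, then $\varphi g\in A^b$, and $\Lambda(\varphi)\in A^b$ by \eqref{lam} with $c=b$. This proves the claim.

Since $\Lambda$ has order at most one,
\[
\Lambda(x_ix_j)=x_i\Lambda(x_j)+x_j\Lambda(x_i)-x_ix_j\Lambda(1).
\]
Substitute \eqref{low} on the right. Each error term is multiplied by a nonconstant monomial of weight $\ga-c_\varphi$. So it lands in $W^{>\ga}+\mm A^b$, which is contained in $A^{>b}$ by \eqref{min} and Corollary~\ref{strict}(iv). As $c_{x_j}+c_{x_i}-c_1=\ga$, we obtain
\[
\Lambda(x_ix_j)\equiv(\al+\ga)\,u\mod A^{>b}.
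\]
On the other hand, \eqref{lam} with $c=b$ gives $\Lambda(x_ix_j)\equiv(\al+b)u$ modulo $A^{>b}$. Hence $(\ga-b)u\in A^{>b}$, a contradiction.

\medskip\noindent{\it Step 2. The socle.}

\smallskip
Since $\al_\mu=n-\al$, Step 1 gives $W^{>n-2\al}=0$. Write $f_i=\sum_ja_{ij}x_j$, where all terms of $a_{ij}$ have weight at least $1-w_i-w_j$. Let $a^0_{ij}$ be the component of exactly this weight. Then
\[
\dd_iP=\textstyle\sum_ja^0_{ij}x_j,\qquad\det(a_{ij})\equiv\det(a^0_{ij})\mod\fa_{>n-2\al},
\]
and $\det(a^0_{ij})$ is homogeneous of weight $n-2\al$. The class of $\det(a_{ij})$ generates the socle of the complete intersection $A$, so it is nonzero, see \cite[\S2.3]{BH}.

By Wiebe's theorem \cite[Theorem 2.3.16]{BH}, the zeroth Fitting ideal of the maximal ideal of a Noetherian local ring vanishes unless the ring is an Artinian complete intersection. Suppose the singularity of $P$ is not isolated. Applying the theorem to $\OO/(\dd P)$, we get $\det(a^0_{ij})=\sum_ib_i\dd_iP$. We may take $b_i$ homogeneous of weight $n-2\al-1+w_i$. Then
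\[
\det(a_{ij})-\textstyle\sum_ib_if_i\in\fa_{>n-2\al}.
\]
So the socle of $A$ lies in $W^{>n-2\al}=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
We may assume $f\in\mm^3$ by Remark~\ref{sq}. Since $1\in V^\al A$, the hypothesis gives $\al_1^C\ges\al+3$. Theorem~\ref{T2} provides coordinates and weights $w_i<1$ satisfying \eqref{adapt}. As $1+2\max_iw_i<3\les\si_f$, Proposition~\ref{key} applies.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{C1}--\ref{C2}]
Corollary~\ref{C1} follows from Theorem~\ref{T1} and Proposition~\ref{normal}. For Corollary~\ref{C2} it is enough to show $\si_f\ges3$, and we may assume $\mu\ne\tau$. By \cite[Theorem 4]{JKSY2}, $\si_f$ occurs as the shifted degree of a missing spectral number. By the graded symmetry \cite[Corollary 1]{JKSY2}, there are then two missing spectral numbers, possibly equal, whose sum is $\si_f+n$. Hence $\si_f\ges2\al_1^C-n\ges3$.
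\end{proof}

\section{Proof of Theorem~\ref{T4}}\label{S6}

By Theorem~\ref{T1} we may assume that $\si_f$ is finite. Then $2<\si_f\les n-2\al$. So $n\ges3$, and $n=3$ implies $\al<\frac12$. Thus $\al\les\frac12$ in both cases, and $f\in\mm^3$ by Remark~\ref{sq}.

Apply Proposition~\ref{weights} and \eqref{xi-order} with $\ka=\si_f-1$. We get coordinates and weights with $|w|=\al$ and $x_i\in\OO^{w_i}$. Since $\al+w_i\les1$, the ideal $\OO^{w_i}$ is the multiplier ideal of $f^{\al+w_i-\varepsilon}$ for small $\varepsilon>0$, and $\al$ is the log canonical threshold of $f$, see \cite{BS}, \cite{Sa4}.

Let $v$ be a divisorial valuation computing this threshold, normalized by $v(f)=1$. Its log discrepancy is $\al$, and it is centered at $0$ because $\al<1$. The definition of multiplier ideals gives $v(x_i)\ges w_i$. The pair $(\C^n,\{x_1\cdots x_n=0\})$ is log canonical, so
\[
\al\ges\textstyle\sum_iv(x_i)\ges|w|=\al .
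\]
Hence $v(x_i)=w_i$, and $v$ is a log canonical place of this toric pair. Such a place is monomial. Therefore $v(f)=1$ implies $f\in\fa_1$, and \eqref{adapt} holds. Since $1+2\max_iw_i\les2<\si_f$, we conclude by Proposition~\ref{key}. \qed

\section{Proof of Proposition~\ref{P1}}\label{S7}

We first take $n=4$ and
\[
f=x\,(y_1^2+y_2^2+y_3^2)+x^N+g(y_1,y_2,y_3),
\]
where $g$ is a general form of degree $N\ges4$. This polynomial is convenient and Newton non-degenerate. So $V^\be A$ is spanned by the monomials of Newton order at least $\be$, see \cite[Remark 3.4]{JKSY2}. The Newton polyhedron has two compact facets, and the Newton order of $x^jy^\nu$ is
\[
\min\Bigl\{\frac{(j+1)(N-2)+|\nu|+3}N,\ \frac{2(j+1)+(|\nu|+3)(N-1)}{2N}\Bigr\}.
\]
In particular we have the following values.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
&1&y_i&x&x^N&xg\\ \hline
\text{Newton order}&1+\frac1N&1+\frac2N&\frac32+\frac1{2N}&\frac52-\frac1{2N}&3-\frac1N
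\end{array}
\]
Thus $\al=1+\frac1N$ and $\al_\mu=3-\frac1N$.

In $A$ we have $\sum_iy_i^2=-Nx^{N-1}$ and $2xy_i=-\dd g/\dd y_i$. Euler's formula gives $g=2x^N$, and so $[f]=(3-N)x^N$. Using the second relation $N$ times, we can write $x^Ny_i$ as a form of degree $(N-1)^2$ in $y$. This form and $x^2g$ both have Newton order greater than $\al_\mu$, so they vanish in $A$. Hence $[f]$ kills every monomial other than $1$ and $x$. By the table,
\[
[f]\in V^{5/2-1/(2N)}A,\qquad[f]\,x\in V^{3-1/N}A .
\]
This gives $\si_f\ges\frac32-\frac3{2N}$ and $\al_1^C\ges\frac52-\frac1{2N}$.

Let $\mm_A$ be the maximal ideal of $A$. For a semi-weighted-homogeneous germ in $\mm^3$, the jumps of the filtration $A^\bullet$ on $\mm_A/\mm_A^2$ are the weights, so their sum is $\al$. Here the jumps are $\frac1N,\frac1N,\frac1N,\frac12-\frac1{2N}$. Their sum $\frac12+\frac5{2N}$ is smaller than $\al$. So $f$ is not semi-weighted-homogeneous.

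For $n>4$ we add $n-4$ squares and use Remark~\ref{sq}. The new germ is not semi-weighted-homogeneous either. Indeed, the splitting lemma can be carried out compatibly with the weights, and the residual part is unique up to a change of coordinates. \qed

\end{document}
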